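\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\id}{\ensuremath{\mathsf{id}}}
\newcommand{\pos}{\ensuremath{\mathsf{pos}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newenvironment{proof}{\noindent{\bf Proof. }}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}

\title{The complexity of finding small tree and path decompositions, for every width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the problems MSTD$_k$ and MSPD$_k$, one looks for a tree decomposition, respectively a path decomposition, of width at most $k$ with as few bags as possible. Bodlaender and Nederlof solved both in $2^{O(n/\log n)}$ time for fixed $k$. This was known to be optimal under the Exponential Time Hypothesis for $k\geq 16$. We prove that it is optimal for all $k\geq 4$, and that MSTD$_3$ is solvable in polynomial time. With the known algorithms for small width, this gives a dichotomy: both problems are polynomial for $k\leq 3$ and have complexity $2^{\Theta(n/\log n)}$ for $k\geq 4$. We also show that both problems are NP-complete on connected graphs for $k=4$.
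\end{abstract}

\section{Introduction}
This paper determines, for each fixed $k$, how hard it is to minimize the number of bags in a decomposition of width at most $k$. An instance of {\sc Minimum Size Tree Decomposition} (MSTD$_k$) consists of an $n$-vertex graph $G$ and an integer $s$. The question is whether $G$ has a tree decomposition of width at most $k$ with at most $s$ bags. {\sc Minimum Size Path Decomposition} (MSPD$_k$) is the same question for path decompositions.

The path version was introduced by Dereniowski, Kubiak and Zwols~\cite{DKZ}. They gave a polynomial time algorithm for $k\leq 3$, and proved NP-completeness for $k\geq 4$ and, on connected graphs, for $k\geq 5$. They asked what happens on connected graphs for $k=4$. Li, Moataz, Nisse and Suchan~\cite{LMNS} obtained the same hardness results for the tree version. They solved it in polynomial time for $k\leq 2$, and for $k=3$ on trees and on 2-connected outerplanar graphs. To our knowledge, MSTD$_3$ has remained open.

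Bodlaender and Nederlof~\cite{BN} gave $2^{O(n/\log n)}$ time algorithms for both problems and every fixed $k$, with a matching lower bound for $k\geq 39$ under the Exponential Time Hypothesis (ETH). They asked whether the lower bound extends to small widths such as $k=5$. The best result that we know of is by Bodlaender and van der Zanden~\cite{BZ}, who reached $k\geq 16$. We settle all remaining widths.

\begin{theorem}\label{thm:main}
Let $k$ be fixed.
\begin{enumerate}
\item If $k\leq 3$, then MSTD$_k$ and MSPD$_k$ can be solved in polynomial time.
\item If $k\geq 4$, then both can be solved in $2^{O(n/\log n)}$ time, and neither can be solved in $2^{o(n/\log n)}$ time unless the ETH fails.
\end{enumerate}
\end{theorem}

The new parts are the algorithm for MSTD$_3$ (Section~\ref{sec:alg}) and the lower bounds for $4\leq k\leq 15$ (Section~\ref{sec:low}). The other parts are the results of \cite{BN,BZ,DKZ,LMNS} stated above. We also show that both problems are NP-complete on connected graphs for $k=4$, which answers the question from~\cite{DKZ}. For MSTD$_4$, the tight lower bound itself holds on connected graphs.

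Our algorithm rests on a structure theorem for chordal graphs. At width three, an optimal decomposition can be described by dividing the maximal cliques into families of bounded size, with a simple correction for disconnected graphs. We then keep track of the isomorphism types of these families while running the classical recursion over small separators~\cite{ACP,BT}.

Our lower bounds use two earlier ideas. From~\cite{DKZ} we take chains of cliques that have to be processed side by side, because the number of bags equals the number of large cliques. From~\cite{BN,BZ} we take the use of palindromic identifiers of logarithmic length. In~\cite{BN,BZ}, the gadgets are kept rigid by thick cliques, for which there is no room at width four. For paths, we obtain rigidity from an exact count of edges and triangles. For trees, we store an identifier in the shape of a tree and recover it from the line graph.

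\section{Preliminaries}

\paragraph{Notation.}
Graphs are finite and simple. A vertex set $C$ is \emph{connected} if it induces a connected subgraph, and we identify components with their vertex sets. We write $N(C)$ for the set of neighbors of $C$ outside $C$, and $N[C]=C\cup N(C)$. A family of sets is \emph{connected} if its intersection graph is. Strings are set in boldface and concatenated by juxtaposition. The reverse of a binary string $\vec{x}$ is $\vec{x}^R$, and its bitwise complement is $\overline{\vec{x}}$.

\paragraph{Tree and path decompositions.}
A \emph{tree decomposition} of $G=(V,E)$ is a tree $T$ with a \emph{bag} $X_t\subseteq V$ for each node $t$, such that each edge is contained in a bag, and the bags containing any given vertex form a nonempty subtree. It is a \emph{path decomposition} if $T$ is a path. Its \emph{width} is $\max_t|X_t|-1$, its \emph{size} is the number of nodes, and its \emph{volume} is $\sum_t|X_t|$. The \emph{adhesion} of an edge $tt'$ of $T$ is $X_t\cap X_{t'}$. A decomposition is \emph{reduced} if no bag is contained in an adjacent bag. Contracting edges of $T$ makes any decomposition reduced without increasing its width, size or volume. The \emph{fill graph} joins two vertices whenever they share a bag.

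We use the following standard facts (see, e.g.,~\cite{Gavril}).
\begin{itemize}
\item[(F1)] The bags that meet a connected set form a subtree. If the set meets bags on both sides of an edge of $T$, then it meets the adhesion of that edge.
\item[(F2)] If every two of some connected sets meet a common bag, then one bag meets all of them (the Helly property). So every clique lies in a bag. Also, if $C$ is connected and $N(C)$ lies in a bag, then some bag contains $N(C)$ and a vertex of $C$.
\item[(F3)] The fill graph is chordal. The bags of a reduced decomposition are distinct, and are the maximal cliques of its fill graph. Conversely, an $n$-vertex chordal graph has at most $n$ maximal cliques, and they are the bags of a reduced tree decomposition.
\end{itemize}
By (F2) and (F3), if $K$ is a maximal clique of a chordal graph $H$, then no component $C$ of $H-K$ has $N(C)=K$. A maximal clique with two vertices in a chordal graph is an edge on no cycle, so we call it a \emph{bridge}.

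The next lemma appears in~\cite{DKZ} for path decompositions.

\begin{lemma}\label{lem:universal}
Let $G^+$ arise from $G$ by adding a vertex $v$ adjacent to all others. Then $G$ has a tree (path) decomposition of width at most $k$ and size at most $s$, if and only if $G^+$ has one of width at most $k+1$ and size at most $s$.
\end{lemma}
\begin{proof}
In one direction, add $v$ to all bags. In the other, keep only the bags that contain $v$, and delete $v$ from them. By (F2), all vertices and edges of $G$ remain covered.
\end{proof}

\section{Tree decompositions of width three with few bags}\label{sec:alg}

In this section we prove the following result. By Lemma~\ref{lem:universal}, it also covers all smaller widths.

\begin{theorem}\label{thm:three}
MSTD$_3$ can be solved in polynomial time.
\end{theorem}

\subsection{The structure of small decompositions of chordal graphs}

Throughout this subsection, $H$ is a chordal graph with no isolated vertex and no clique on five vertices. We write $\cK(H)$ for the family of its maximal cliques. We first describe three ways to save a bag.

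\begin{lemma}\label{lem:merge}
Let $K,K'\in\cK(H)$ be distinct, and suppose that $U=K\cup K'$ has at most four vertices. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $K$ and $K'$ intersect;
\item[(b)] $K$ and $K'$ are disjoint bridges, joined by an edge that lies in a triangle;
\item[(c)] $K$ and $K'$ lie in different components of $H$.
\end{itemize}
Then turning $U$ into a clique gives a chordal graph $H'$ with $\cK(H')=(\cK(H)\setminus\{K,K'\})\cup\{U\}$.
\end{lemma}
\begin{proof}
Let $x\in K\setminus K'$ and $y\in K'\setminus K$, where in case (b) we exclude the pair that forms the joining edge. We claim that no $x$--$y$ path has all its inner vertices outside $U$. This is clear in case (c). In case (b), and in case (a) if $K$ or $K'$ is a bridge, such a path would close a cycle through a bridge. Otherwise $K$ and $K'$ are triangles with a common edge. Then the path would give the component of $H-K$ that contains $y$ the neighborhood $K$, which is impossible.

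Hence, for each component $C$ of $H-U$, the set $N(C)$ is a clique of $H$. So $H'$ is obtained by gluing the chordal graphs $H[N[C]]$ to the clique $U$ along cliques, and it is chordal. Each clique of $H'$ is a subset of $U$ or a clique of $H$. As $K$ is maximal in $H$, the clique $U$ is maximal in $H'$. By the claim, $K$ and $K'$ are the only members of $\cK(H)$ inside $U$. The description of $\cK(H')$ follows.
\end{proof}

We call this operation a \emph{merge}. The next definition records a collection of merges.

\begin{definition}
A \emph{group} is a nonempty connected subfamily of $\cK(H)$ whose union has at most four vertices.

A \emph{packet} consists of a group, called its \emph{core}, and $2p$ \emph{extra} bridges that each meet the union $U$ of the core. We require $p\in\{0,1,2\}$, and $p=0$ if $|U|=2$. The packet has \emph{cost} $1+p$ and \emph{volume} $|U|+4p$.

A \emph{plan} for $H$ is a partition of $\cK(H)$ into packets, together with a set of disjoint pairs of packets, called \emph{links}. A packet in a link must consist of a single bridge. Viewed as edges between components of $H$, the links must form a forest (with no loops or parallel edges). The cost of a plan is the total cost of its packets minus the number of links. Its volume is the total volume of its packets.
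\end{definition}

The members of a group with union $U$ are maximal cliques of $H[U]$, so there are at most four of them. Thus a packet has at most eight members.

\begin{theorem}\label{thm:structure}
The graph $H$ has a tree decomposition of width at most three, size at most $s$ and volume at most $\nu$, if and only if it has a plan of cost at most $s$ and volume at most $\nu$.
\end{theorem}
\begin{proof}
Suppose that we have a plan. Use merges of type (a) to turn each core into one clique. Next, pair up the extra bridges of each packet. The two bridges of a pair either intersect, or meet a clique of at least three vertices in distinct vertices. So they admit a merge of type (a) or (b). No merge so far has changed the components. As the links form a forest, we can now perform a merge of type (c) for each link. By (F3), the maximal cliques of the resulting graph form the required decomposition.

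Conversely, take a reduced decomposition $(T,\{X_t\})$ of width at most three, size at most $s$ and volume at most $\nu$.

\paragraph{Preprocessing.}
As long as some bag contains two intersecting maximal cliques, merge them. We still have a decomposition of the resulting graph $H'$. The maximal cliques of $H'$ are the unions of groups that partition $\cK(H)$, and its bridges are bridges of $H$. So a plan for $H'$ gives a plan for $H$ of the same cost and volume. We may therefore assume that \emph{the maximal cliques contained in any one bag are pairwise disjoint}.

Now $\sum_{K\in\cK(H)}|K|\leq\nu$, so every plan has volume at most $\nu$, and only the cost matters. We may also ignore the requirement $p\leq 2$. Indeed, among six or more extra bridges, two meet $U$ in the same vertex, and these two can be made a packet of their own at the same total cost.

\paragraph{Clusters.}
Delete from $T$ each edge whose adhesion is a non-maximal clique of $H$; this includes the empty adhesion. Call the resulting subtrees \emph{clusters}. For a cluster $Q$, let $V_Q$ be the union of its bags, and let $\cK_Q$ be the family of maximal cliques of $H$ that lie in one of its bags. The bags that contain a maximal clique form a subtree, and none of its edges was deleted. So the families $\cK_Q$ partition $\cK(H)$. We will spend cost at most $|Q|$ on $\cK_Q$, where $|Q|$ is the number of nodes of $Q$.

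As the decomposition is reduced, a bag that is a clique on four vertices forms a cluster by itself. We make this clique a packet. From now on, let $\cK_Q$ consist of triangles and bridges. The \emph{strands} of $Q$ are the components of the hypergraph $(V_Q,\cK_Q)$; a vertex in no member of $\cK_Q$ is a strand by itself. The \emph{weight} of a strand is the sum of $|K|-1$ over its cliques $K$. Let $\Phi$ be the total weight of the strands plus their number.

\begin{claim}\label{clm:potential}
$\Phi\leq 2|Q|+2$.
\end{claim}
\begin{proof}
Partition each bag into \emph{pieces}: the maximal cliques of $H$ that it contains, and the remaining single vertices. Root $Q$, and build the hypergraph by adding the bags from the root down, piece by piece. A piece $P$ increases $\Phi$ by at most $|P|$. It increases $\Phi$ by at most $|P|-1$ if it meets the parent bag, and not at all if it is contained in the parent bag.

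So the root contributes at most $4$. Consider another bag, and its adhesion with its parent. If the adhesion is not a clique, then it meets at least two pieces. If it is a clique, then it is maximal, so it is a piece with at least two vertices that is contained in the parent. In both cases the bag contributes at most $2$.
\end{proof}

\begin{claim}\label{clm:strand}
The cliques of a strand of weight $w$ that is not a single bridge can be partitioned into packets of total cost at most $w/2$.
\end{claim}
\begin{proof}
The bridges of the strand form a forest. A tree with $m\geq 2$ edges can be partitioned into connected parts with two or three edges each. Indeed, if $m\geq 4$, root the tree and take a deepest leaf. Remove it together with a sibling or, if there is none, with its parent, and continue by induction. The parts are groups, and there are at most $m/2$ of them.

Treat all trees of the forest with at least two edges in this way. Each remaining bridge meets a triangle of the strand, and we assign it to one such triangle. A triangle with $r$ assigned bridges forms a packet of cost $1+\lfloor r/2\rfloor$, where one of the bridges is put in the core if $r$ is odd. The weight of these cliques is $2+r$.
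\end{proof}

Apply Claim~\ref{clm:strand} wherever possible, and make every strand that is a single bridge a packet. Such a strand has weight $1$ and cost $1$. Thus $\cK_Q$ costs at most $\Phi/2\leq|Q|+1$, and the first inequality is strict unless every strand is a single bridge. So $\cK_Q$ costs at most $|Q|$, except when it consists of $|Q|+1\geq 2$ disjoint bridges that cover $V_Q$. In each such \emph{exceptional} cluster, we have to save one unit.

\paragraph{Exceptional clusters.}
Suppose first that $H[V_Q]$ has an edge $bc\notin\cK_Q$. By (F2), applied to the decomposition of $H[V_Q]$ given by $Q$, this edge lies in a bag of $Q$. So it is not a bridge, and it lies in a maximal clique $K$ with at least three vertices. The clique $K$ belongs to the core of a packet of another cluster. We move the two bridges of $\cK_Q$ at $b$ and $c$ to that packet, as extra bridges. This saves one unit.

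Otherwise $H[V_Q]$ is a matching. We choose two of its edges $e,e'$ and link them, which also saves one unit.

It remains to show that the links form a forest. Consider $Q,e,e'$ as in the previous paragraph. Each component of $T-Q$ is attached to $Q$ along a non-maximal clique inside $V_Q$, hence along at most one vertex. Let $A$ consist of $e$ and of all vertices in the bags of those components that are attached along a vertex of $e$. Then $A\cap V_Q=e$, and the bags of the other components of $T-Q$ avoid $A$. So $A$ is a union of components of $H$ that contains $e$ and avoids $e'$. Every other cluster lies in one component of $T-Q$, so every other link has both bridges inside $A$ or both outside $A$. Thus our link lies on no cycle.
\end{proof}

\subsection{A recursive family of chordal supergraphs}

Let $G=(V,E)$ be a graph without isolated vertices. A \emph{region} is a nonempty connected set $C$ with $|N(C)|\leq 3$. A region is a component of $G-N(C)$, so there are $O(n^4)$ regions and we can list them.

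\begin{definition}
For a region $C$, a \emph{$C$-system} is a family $\{X\}\cup\cF_1\cup\dots\cup\cF_r$ of the following form. The set $X$ satisfies $N(C)\subsetneq X\subseteq N[C]$ and $|X|\leq 4$. The components $D_1,\dots,D_r$ of $G[C\setminus X]$, where $r\geq 0$, satisfy $N(D_i)\neq X$. Each $\cF_i$ is a $D_i$-system.

A \emph{system} of $G$ is a union of $C$-systems, one for each component $C$ of $G$.
\end{definition}

Since $N(D_i)\subsetneq X$, each $D_i$ is a region, and it is smaller than $C$. By induction, a $C$-system has at most $|C|$ members, and each of them meets $C$ and lies in $N[C]$.

\begin{lemma}\label{lem:systems}
Every system of $G$ equals $\cK(H)$ for a chordal supergraph $H$ of $G$ with the same components as $G$. Moreover, every tree decomposition of $G$ of width at most three is a tree decomposition of such a graph $H$.
\end{lemma}
\begin{proof}
By induction, a $C$-system is the family of bags of a reduced tree decomposition of $G[N[C]]$ with root bag $X$: attach the root bag $X_i$ of each $\cF_i$ to $X$, and note that $X\cap X_i=N(D_i)$ is a proper subset of both bags. Join the decompositions of the components of $G$ arbitrarily, and let $H$ be the fill graph. The first statement follows from (F3).

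For the second, fix a decomposition of width at most three. We show by induction that, if $C$ is a region and $N(C)$ lies in a bag, then there is a $C$-system all of whose members lie in bags. Let $X$ be inclusion-maximal among the subsets of $N[C]$ that contain $N(C)$ and lie in a bag. By (F2), $X\neq N(C)$. If a component $D$ of $G[C\setminus X]$ had $N(D)=X$, then (F2) would extend $X$ by a vertex of $D$. So $N(D)\subsetneq X$ for all these components, and the induction hypothesis applies to them.
\end{proof}

By Theorem~\ref{thm:structure} and Lemma~\ref{lem:systems}, it suffices to find the best plan over all systems of $G$.

\subsection{Counting isomorphism types}

A \emph{fragment} is a nonempty family of at most eight subsets of $V$, each with at most four vertices and each marked as \emph{core} or \emph{extra}. Let $S\subseteq V$ with $|S|\leq 4$. Two fragments have the same \emph{$S$-type} if one is mapped to the other, marks included, by a permutation of $V$ that fixes every vertex of $S$. The number of $S$-types is bounded by an absolute constant.

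A \emph{fragmentation} of a family is a marking of its members together with a partition into fragments. Its \emph{$S$-census} is the vector that gives the number of fragments of each $S$-type. For families with at most $n$ members, there are only $n^{O(1)}$ such vectors.

\begin{lemma}\label{lem:census}
In polynomial time we can compute, for every region $C$, the set $\Gamma(C)$ of all $N(C)$-censuses of fragmentations of $C$-systems.
\end{lemma}
\begin{proof}
We handle the regions in order of increasing size. For a region $C$, try each set $X$ allowed by the definition, and let $D_1,\dots,D_r$ be the components of $G[C\setminus X]$. Let $\Gamma_i$ be the set of $X$-censuses of fragmentations of $\{X\}\cup\cF_1\cup\dots\cup\cF_i$, over all choices of $D_j$-systems $\cF_j$. The set $\Gamma_0$ is immediate.

We compute $\Gamma_i$ from $\Gamma_{i-1}$ and $\Gamma(D_i)$. The members of $\cF_i$ meet $X$ only inside $N(D_i)$, so an $N(D_i)$-census of $\cF_i$ determines the $X$-census. The families $\{X\}\cup\cF_1\cup\dots\cup\cF_{i-1}$ and $\cF_i$ have no common member, and their unions share only vertices of $X$. The fragmentations of the combined family are exactly those obtained as follows: fragment both families, and unite some disjoint pairs of fragments, one from each side and with at most eight members together. The $X$-type of such a union is determined by the $X$-types of its two parts.

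We therefore try each pair of censuses and, for all pairs of types $\alpha,\beta$, each possible number of unions of a fragment of type $\alpha$ with one of type $\beta$. This is a choice of a constant number of integers between $0$ and $n$, and it determines the new census.

Finally, an $X$-census determines the $N(C)$-census, as $N(C)\subseteq X$. We obtain $\Gamma(C)$ by collecting the results from $\Gamma_r$ for all $X$.
\end{proof}

\subsection{The algorithm}

We now prove Theorem~\ref{thm:three}. Let $(G_0,s)$ be an instance with $z$ isolated vertices, and let $G$ be the graph without them. We may assume that $G$ is nonempty. An isolated vertex can be put in any bag that has room, and we may add empty bags. Hence $(G_0,s)$ is a yes-instance, if and only if $G$ has a decomposition of width at most three, size at most $s$ and volume at most $4s-z$. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:systems}, this holds if and only if some system of $G$ has a plan of cost at most $s$ and volume at most $4s-z$.

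For each component $C$ of $G$, compute $\Gamma(C)$; note that $N(C)=\emptyset$. The $\emptyset$-type of a fragment tells us whether it is a packet, and if so, its cost, its volume, and whether it is a single bridge. Keep the censuses in which all fragments are packets. Then go through the components one at a time, and compute all attainable tuples $(c,\nu,f,r)$. Here $c$ and $\nu$ are the total cost and volume of the packets, $f$ is the number of packets that are single bridges, and $r$ is the number of components that contain such a packet. All four numbers are $O(n)$, so this takes polynomial time.

For a given partition into packets, the largest possible number of links is
\[ L(f,r)=\min\{\lfloor f/2\rfloor,\ \max\{r-1,0\}\}. \]
This is clearly an upper bound, and it is attained if $r\leq 1$. If $f=r$, we attain it by pairing up components. Otherwise, link a component with at least two single-bridge packets to another one that has such a packet, and regard the two as one component. This lowers $f$ by two and $r$ by one, so the formula follows by induction.

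We accept if and only if some attainable tuple has $c-L(f,r)\leq s$ and $\nu\leq 4s-z$. This proves Theorem~\ref{thm:three}.

\section{Lower bounds}\label{sec:low}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:low}
Assume the ETH, and fix $k\geq 4$. Then neither MSPD$_k$ nor MSTD$_k$ can be solved in $2^{o(n/\log n)}$ time. For MSTD$_k$ with $k\geq 4$, and for MSPD$_k$ with $k\geq 5$, this remains true on connected graphs.
\end{theorem}

By Lemma~\ref{lem:universal}, it suffices to treat MSPD$_4$ on arbitrary graphs and MSTD$_4$ on connected graphs. Under the ETH, {\sc 3-Satisfiability} with $m$ clauses cannot be solved in $2^{o(m)}$ time~\cite{IPZ}. So it suffices to give polynomial time reductions that produce graphs with $O(m\log m)$ vertices.

In both reductions we designate some cliques as \emph{anchors}, and allow as many bags as there are anchors. Every clique lies in a bag, which gives the following.

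\begin{observation}\label{obs:anchors}
Suppose that $G$ has $s$ anchors, and that any two of them have at least six vertices together. In a tree decomposition of width at most four and size at most $s$, each anchor lies in exactly one bag, and each bag contains exactly one anchor.
\end{observation}

\subsection{An intermediate problem}

\paragraph{Identifiers.}
For $0\leq j\leq m$, write $j$ in binary with $\lceil\log_2(m+1)\rceil$ bits. Replace each $0$ by $001$ and each $1$ by $010$ to get a string $\vec{h}_j$, and put $\id(j)=\vec{h}_j\,0\,\vec{h}_j^R$. The identifiers are distinct palindromes with the same length $O(\log m)$ and the same number of ones. They begin and end with $0$, and do not contain $11$.

\medskip
For path decompositions, we start from the following problem. Jiang et al.~\cite{Jiang} showed that it is NP-complete. It is an exact variant of {\sc String Crafting}~\cite{BZ}.

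\begin{verse}
{\sc Exact Block Cover}\\
{\bf Given:} A binary string $\vec{w}$ and a list of binary strings, called \emph{tiles}.\\
{\bf Question:} Is $\vec{w}$ the concatenation of all the tiles, in some order?
\end{verse}

\begin{lemma}\label{lem:tiles}
A 3-CNF formula with $m$ clauses can be transformed in polynomial time into an equivalent instance of {\sc Exact Block Cover} with $|\vec{w}|=O(m\log m)$, such that:
\begin{itemize}
\item[(T1)] each tile is a palindrome that begins and ends with $0$;
\item[(T2)] each tile has more than three times as many zeros as ones;
\item[(T3)] the tiles together have as many zeros, and as many ones, as $\vec{w}$.
\end{itemize}
\end{lemma}
\begin{proof}
As in~\cite{Tovey}, replace the occurrences of each variable by distinct new variables, and force these to be equal by a cycle of implications. The number of clauses grows by a constant factor, and we again call it $m$. Each variable now occurs twice with one sign and once with the other.

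Number the clauses from $1$ to $m$. For each variable, write down the numbers of the clauses of its three occurrences, with the occurrence of the minority sign in the middle, followed by a $0$. Concatenate these lists, and append zeros if necessary, to get a list $j_1,\dots,j_N$ with $2m\leq N=O(m)$. The formula is satisfiable, if and only if we can select an entry equal to $j$ for every clause $j$, such that no two selected entries are adjacent. Put
\[ \vec{w}=11\,\id(j_1)\,11\,\id(j_2)\,11\cdots 11\,\id(j_N)\,11, \]
and create a tile $11\,\id(j)\,11$ for every clause $j$. This tile occurs in $\vec{w}$ exactly at the entries equal to $j$, and two occurrences of tiles overlap only if their entries are equal or adjacent. So the formula is satisfiable, if and only if the tiles have pairwise disjoint occurrences in $\vec{w}$.

Add tiles $0$ and $1$ of length one until (T3) holds; this is possible as $N\geq 2m$. These tiles fill exactly the positions left over by any disjoint placement of the others. Finally, replace each $0$ by $00000$ and each $1$ by $00100$, in $\vec{w}$ and in all tiles. This preserves the answer and (T3), and it gives (T1) and (T2).
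\end{proof}

\subsection{The lower bound for MSPD}

\paragraph{Construction.}
Let $c_1,\dots,c_r\geq 2$. A \emph{chain} with sizes $c_1\cdots c_r$ is a union of cliques of these sizes, called its \emph{blocks}, in which consecutive blocks share exactly one vertex and all other pairs are disjoint. We call blocks of sizes $2$, $3$, $4$ and $5$ bridges, triangles, $4$-blocks and $5$-blocks. For a binary string $\vec{x}=x_1\cdots x_\ell$, define the sequence of sizes
\[ \sigma(\vec{x})=444\;\sigma_{x_1}\;444\;\sigma_{x_2}\;444\cdots 444\;\sigma_{x_\ell}\;444,
\quad\text{where } \sigma_0=222,\ \ \sigma_1=34343 . \]
So each letter $0$ has three bridges and each letter $1$ has three triangles. Bridges and triangles are the \emph{letter blocks}.

Take an instance from Lemma~\ref{lem:tiles}. The graph $G$ is the disjoint union of one \emph{host}, which is a chain with sizes $5\,\sigma(\overline{\vec{w}})\,5$, and of one \emph{guest} for each tile $\vec{t}$, which is a chain with sizes $\sigma(\vec{t})$. It has $O(m\log m)$ vertices. The anchors are the blocks with at least three vertices, and $s$ is their number. Any two anchors have at least six vertices together.

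\begin{lemma}\label{lem:path}
The graph $G$ has a path decomposition of width at most four and size at most $s$, if and only if $\vec{w}$ is a concatenation of the tiles.
\end{lemma}
\begin{proof}
Suppose that the tiles can be concatenated to $\vec{w}$. Make one list of the blocks of the host, and one list of the blocks of all guests, following the order of the tiles. For each $i$, the $i$th letter blocks of the two lists are a bridge and a triangle. Traverse both lists in order, starting and ending with the $5$-blocks. The $i$th letter blocks form one bag together. Every other block gets its own bag. To this bag we add the vertex shared by the previous and the next block of the other list, if there is such a vertex. This gives a path decomposition of width four with one bag per anchor.

Conversely, let $X_1,\dots,X_s$ be a decomposition as in the statement; Observation~\ref{obs:anchors} applies. For each block $B$, fix an index $\pos(B)$ of a bag that contains it. By symmetry, assume that the first $5$-block of the host precedes the last one. The \emph{middle} bridge of a letter is disjoint from all anchors. So its bag consists of this bridge and a triangle.

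The bags of the two $5$-blocks contain no other vertices. So each guest lies entirely between these two bags, or entirely outside. The rest of the host lies between them, because it is connected and has a neighbor in each $5$-block. If some guests lay outside, their middle bridges would need distinct triangles of guests that lie outside. By (T2), each guest has more middle bridges than triangles, so this is impossible. Hence the $5$-blocks are $X_1$ and $X_s$, and by (F1) every bag contains a host vertex.

\begin{claim}\label{clm:host}
If $B$ and $B'$ are letter blocks of different letters of the host, and $B$ comes first in the chain, then $\pos(B)<\pos(B')$.
\end{claim}
\begin{proof}
Suppose that $\pos(B')\leq\pos(B)$, and let $I$ be the interval $[\pos(B'),\pos(B)]$. Let $M$ be the union of the blocks strictly between $B$ and $B'$. Deleting $M$ from the host leaves two components. One of them meets all bags from $1$ to $\pos(B)$, and the other meets all bags from $\pos(B')$ to $s$. Hence a $4$-block in $M$ has its position outside $I$, and its bag contains no other vertex of $M$.

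There are at least three $4$-blocks in $M$, so two of them, $Q$ and $Q'$, lie on the same side of $I$. Let $Q'$ be the one closer to $I$. The component of $M\setminus Q'$ that meets $Q$ also meets $B$ or $B'$. By (F1), it meets the bag of $Q'$, a contradiction.
\end{proof}

\begin{claim}\label{clm:guest}
In the order of positions, the $4$-blocks of each guest are consecutive among the $4$-blocks of all guests, and appear in chain order or in reverse. A letter block of a guest has its position strictly between those of the nearest $4$-blocks before and after it in the chain.
\end{claim}
\begin{proof}
The bag of a guest's $4$-block $Q$ contains a host vertex, and so no guest vertex outside $Q$. Hence a connected set of guest vertices that avoids $Q$ lies entirely on one side of $\pos(Q)$.

Let $Q_1,Q_2$ be successive $4$-blocks of one guest, and let $M$ be the union of the blocks from $Q_1$ to $Q_2$. For any other $4$-block $Q$ of any guest, $M\setminus Q$ is connected and meets $Q_1$ and $Q_2$. So $\pos(Q)$ is not between $\pos(Q_1)$ and $\pos(Q_2)$, which gives the first statement. The second follows in the same way from the connected sets $M\setminus Q_1$ and $M\setminus Q_2$.
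\end{proof}

Consider a bridge of a guest. By Claim~\ref{clm:guest}, the anchor in its bag does not belong to a guest. So this anchor is disjoint from the bridge, and it must be a triangle of the host.

Next consider a letter of the host with three bridges, and let $e$ be the middle one. By Claim~\ref{clm:host}, the triangle in the bag of $e$ belongs to a guest $J$. By (T1) and Claim~\ref{clm:guest}, $J$ has bridges on both sides of $\pos(e)$. These share bags with host triangles $\Delta,\Delta'$, where $\pos(\Delta)<\pos(e)<\pos(\Delta')$. By Claim~\ref{clm:host}, the two other bridges of the letter also lie between $\pos(\Delta)$ and $\pos(\Delta')$. Their bags therefore contain a vertex of $J$, which leaves no room for a $4$-block or $5$-block of the host. There is no room for a $4$-block of a guest either, and Claim~\ref{clm:host} excludes a host triangle. So these bridges also share their bags with triangles of guests.

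Thus each bridge fills a bag together with a triangle, and exactly one of the two belongs to the host. By (T3), $G$ has equally many bridges and triangles, so this pairs up all letter blocks. Read the paired bags from left to right. By Claim~\ref{clm:host}, their host blocks spell $\overline{\vec{w}}$, with each letter repeated three times. By Claim~\ref{clm:guest} and (T1), their guest blocks spell a concatenation of all tiles in the same way. Each pair consists of a bridge and a triangle, so this concatenation is $\vec{w}$.
\end{proof}

\subsection{The lower bound for MSTD}

In a tree decomposition, a chain can fold onto itself, so that its bridges share bags with its own triangles. We therefore use different gadgets, each of which carries only bridges or only triangles. Take a 3-CNF formula with clauses $1,\dots,m$, each a nonempty set of at most three literals, in which every variable occurs.

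\paragraph{Tree gadgets.}
Let $\ell$ be the length of the identifiers. The tree $F_j$ consists of a path $v_0,\dots,v_{\ell+1}$, with an additional leaf at $v_i$ whenever the $i$th bit of $\id(j)$ is $1$. Its \emph{root} is the leaf $v_0$. These trees have maximum degree three, and all have the same number $\mu=O(\log m)$ of edges. They are pairwise non-isomorphic, since the degrees along the path of non-leaves determine the palindrome $\id(j)$.

A \emph{thin copy} of $F_j$ is an ordinary copy of this tree. A \emph{thick copy} has pairwise disjoint cliques $Q_v$ on four vertices, one for each node $v$ of $F_j$, and pairwise disjoint triangles $\Delta_{vw}$, one for each edge $vw$. The triangle $\Delta_{vw}$ consists of a vertex of $Q_v$, a vertex of $Q_w$ and a new vertex. The \emph{root} of the thick copy is a vertex of $Q_{v_0}$ that is in no $\Delta_{vw}$. Below, `triangle' always refers to one of the sets $\Delta_{vw}$.

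\paragraph{Construction.}
The \emph{center} of $G$ has two vertices $u,u'$, two vertices $p_i,q_i$ for each variable $i$, and two vertices $x_\lambda,y_\lambda$ for each literal $\lambda$. For each variable $i$ and both of its literals $\lambda$, it has the cliques
\[ A_i=\{u,u',p_i,q_i\},\qquad Z_\lambda=\{u',p_i,q_i,x_\lambda,y_\lambda\}. \]
For each clause $j$, say with $d$ literals, we add the following.
\begin{itemize}
\item For each literal $\lambda$ of the clause, a thin copy of $F_j$, with its root identified with $x_\lambda$.
\item One thick copy of $F_j$ with its root identified with $u$, and $d-1$ thick copies with their roots identified with $u'$.
\end{itemize}
The graph $G$ is connected and has $O(m\log m)$ vertices. The anchors are the cliques $A_i$, $Z_\lambda$, $Q_v$ and $\Delta_{vw}$, and $s$ is their number. Any two anchors have at least six vertices together.

\begin{lemma}\label{lem:tree}
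The graph $G$ has a tree decomposition of width at most four and size at most $s$, if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
Take a satisfying assignment. Form a path of bags $A_i\cup\{x_\lambda\}$, where $\lambda$ is the true literal of variable $i$, and attach $Z_\lambda$ and $Z_{\overline{\lambda}}$ to this bag. For each clause, pair its thick copy at $u$ with its thin copy at a true literal, and pair its other copies arbitrarily. A pair is decomposed by the bags $Q_v\cup\{v\}$ and $\Delta_{vw}\cup\{v,w\}$, arranged as the subdivision of $F_j$. Here $v,w$ denote vertices of the thin copy. The bag for $v_0$ contains both roots, and we attach it to a bag of the center that also contains both. We obtain a decomposition of width four with one bag per anchor.

Conversely, take a decomposition as in the statement. By Observation~\ref{obs:anchors}, each anchor $K$ has its own node $t_K$; we write $X_K$ for its bag. Vertices of thin copies lie in no anchor with three or four vertices, and no thin edge lies in a $Z_\lambda$. So each thin edge fills a bag together with a triangle. There are as many thin edges as triangles. Hence there is a bijection $\Delta\mapsto e(\Delta)$ from the triangles to the thin edges with $X_\Delta=\Delta\cup e(\Delta)$.

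\begin{claim}\label{clm:spare}
Let $Q=Q_v$ be a clique of a thick copy, where $v$ is the root or a non-leaf. If a triangle $\Delta$ meets $Q$, then $X_Q=Q\cup\{z\}$ for a vertex $z\in e(\Delta)$.
\end{claim}
\begin{proof}
Let $R$ be the union of the center and the thin copies. It is connected, and it avoids all triangles. Let $c$ be the common vertex of $Q$ and $\Delta$. Let $T'$ be the component of $T-t_\Delta$ that contains $t_Q$, and let $t$ be the neighbor of $t_\Delta$ in $T'$. Then $c\in X_t$.

Some bag in $T'$ meets $R$. If $v$ is the root, then $X_Q$ does. Otherwise, another triangle $\Delta'$ meets $Q$ in a vertex outside $X_\Delta$. Then $t_{\Delta'}$ lies in $T'$, and its bag contains $e(\Delta')\subseteq R$.

By (F1), $X_t\cap X_\Delta$ contains a vertex $z\in R$, and necessarily $z\in e(\Delta)$. As $c\in X_t$ and $t\neq t_\Delta$, the anchor of $t$ is neither a $Z_\lambda$ nor a triangle. So it has four vertices, and $z$ is not among them. It therefore contains $c$, and so it is $Q$.
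\end{proof}

Regard $e$ as a map on the edges of the trees that underlie the thick copies. By Claim~\ref{clm:spare}, it sends adjacent edges to adjacent edges. So the image of a thick copy is a connected set of $\mu$ thin edges, and these images partition the thin edges.

Let $D$ be a thin copy. Any image that uses an edge of $D$ uses the edge at the root of $D$. Otherwise, being connected, it would lie within the other $\mu-1$ edges of $D$. So only one image uses edges of $D$, and this image equals $D$. We get a bijection between thick and thin copies.

For each tree $F_j$, there are as many thick copies as thin ones. So the total number of pairs of adjacent edges within copies is the same on both sides. As $e$ is injective and preserves adjacency, it must also preserve non-adjacency within each copy. Thus corresponding copies have isomorphic line graphs. By Whitney's theorem~\cite{Whitney}, connected graphs with isomorphic line graphs are isomorphic, except for the pair $K_3$, $K_{1,3}$. Hence corresponding copies belong to the same clause.

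Now fix a clause $j$. Its thick copy at $u$ corresponds to a thin copy $D$ rooted at $x_\lambda$, for a literal $\lambda$ of this clause. Let $i$ be the variable of $\lambda$. By Claim~\ref{clm:spare} for the root, $u$ shares a bag with a vertex of $D$. Also, $x_\lambda$ is adjacent to $u'$, $p_i$ and $q_i$. Apply (F2) to the five connected sets $\{u\},\{u'\},\{p_i\},\{q_i\},V(D)$. It shows that $X_{A_i}$ contains a vertex of $D$.

The bag $X_{A_i}$ has at most one vertex outside $A_i$, and thin copies at different literals are disjoint. So the literals $\lambda$ found for the different clauses include no complementary pair. Making them true satisfies the formula.
\end{proof}

Lemmas~\ref{lem:universal}, \ref{lem:tiles}, \ref{lem:path} and~\ref{lem:tree} together prove Theorem~\ref{thm:low}. Lemma~\ref{lem:tree} also shows that MSTD$_4$ is NP-complete on connected graphs.

\subsection{Path decompositions of connected graphs}

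One case of the classification into polynomial and NP-complete problems is left.

\begin{theorem}\label{thm:connected}
MSPD$_4$ is NP-complete on connected graphs.
\end{theorem}
\begin{proof}
The problem is in NP, as a reduced decomposition has at most $n$ bags. Like~\cite{DKZ}, we reduce from {\sc 3-Partition}. We are given integers $b$ and $w_1,\dots,w_{3m}$ in unary, with $b/4<w_i<b/2$ and $\sum_i w_i=mb$. It is NP-complete to decide whether the $w_i$ can be divided into $m$ sets of sum $b$~\cite{GJ}. Note that $b\geq 3$.

The host is a chain with sizes $5\,4\,(2^b\,4)^m\,5$, where exponents denote repetition. Call its $5$-blocks $Z,Z'$ and its $4$-blocks $Q_0,\dots,Q_m$. Let $P_j$ be its path of $b$ bridges from $Q_{j-1}$ to $Q_j$. For each $i$, we take a guest chain with sizes $3\,(2\,3)^{w_i}$. Finally, we add a vertex $v$ adjacent to all guest vertices and to all vertices of $Q_0,\dots,Q_m$. The graph is connected. The \emph{walls} are the $m+3$ cliques
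\[ Z,\ Q_0\cup\{v\},\ \dots,\ Q_m\cup\{v\},\ Z', \]
which have five vertices each. Let $s$ be $m+3$ plus the number of blocks of all guests.

Given a solution, use the walls as bags, in this order. Between $Q_{j-1}\cup\{v\}$ and $Q_j\cup\{v\}$, traverse the guests of the $j$th set. Each guest bridge forms a bag with $v$ and the next edge of $P_j$. Each guest triangle forms a bag with $v$ and the current vertex of $P_j$. This is a path decomposition of width four and size $s$.

Conversely, take a path decomposition of width at most four and size at most $s$. Each wall is a bag; fix one such bag per wall. Two consecutive walls are joined by a path in the host, possibly a single vertex, that avoids all other walls. By (F1), the walls therefore occur in the order above or in reverse. All bags with $v$ lie between $Z$ and $Z'$, so each contains a host vertex and at most three guest vertices. Thus it contains at most one guest block.

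Each guest block forms a clique with $v$. These cliques and the walls need $s$ distinct bags, so there are no other bags. A host bridge lies in no wall, so it fills a bag together with $v$ and a guest bridge. There are $mb$ bridges of each kind, so all guest bridges are used in this way.

Each guest avoids the walls, so it lies between two consecutive ones. The same holds for the set of inner vertices of $P_j$. Each end of $P_j$ belongs to only one wall, so these inner vertices lie between $Q_{j-1}\cup\{v\}$ and $Q_j\cup\{v\}$. Hence the guests between these two walls have exactly $b$ bridges in total, and we obtain a solution of {\sc 3-Partition}.
\end{proof}

\section{Conclusions}
For both MSTD$_k$ and MSPD$_k$, the boundary between polynomial time and NP-completeness lies between $k=3$ and $k=4$, on arbitrary graphs as well as on connected graphs. On arbitrary graphs, the algorithms of Bodlaender and Nederlof are optimal under the ETH, up to the constant in the exponent, for every width at which the problems are hard.

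On connected graphs, the same holds with one possible exception. For MSPD$_4$ we have proved NP-completeness, but not a $2^{\Omega(n/\log n)}$ lower bound. In the proof of Theorem~\ref{thm:connected}, a guest encodes a number rather than a string, and we leave open whether this case has a faster algorithm. Also, the polynomial in Theorem~\ref{thm:three} has a large degree. It would be interesting to turn Theorem~\ref{thm:structure} into an algorithm with a practical running time.

\end{document}
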